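\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\def\d{\partial}
\def\un{{1\!\! 1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hE}{\widehat E}
\newcommand{\he}{\widehat e}
\newcommand{\tu}{\widetilde u}
\newcommand{\tR}{\widetilde R}
\newcommand{\br}{\overline r}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
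\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Flat F-manifolds and the KdV hierarchy]{Flat F-manifolds, the KdV hierarchy, and dispersive deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arsie, Buryak, Lorenzoni, and Rossi proved that the principal hierarchy of a semisimple (homogeneous) flat F-manifold has (homogeneous) integrable dispersive deformations to all orders, labeled by framings, and that different framings give inequivalent deformations. Their argument goes through F-cohomological field theories and the double ramification cycle. We give a short proof that uses no moduli spaces. The deformations are obtained from uncoupled KdV hierarchies by a reciprocal transformation involving all the times. The flows commute for a simple reason: their brackets are determined by the nonpositive part of a series that contains only positive powers of the spectral parameter.
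\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

A \emph{flat F-manifold} \cite{Get04,Man05} is what remains of a Dubrovin--Frobenius manifold \cite{Dub96} when one forgets the metric and keeps its flat connection. This is enough to write down a family of commuting quasilinear conservation laws, the \emph{principal hierarchy} \cite{LPR09}. It is then natural to ask whether this family is the dispersionless limit of an integrable hierarchy with higher derivatives.\\

For semisimple flat F-manifolds the answer is yes, and this is the main result of \cite{ABLR21}. We know of two routes to such deformations. Both begin by constructing an F-cohomological field theory (F-CohFT) from the flat F-manifold, using the Givental-type group action of \cite{ABLR23} (see also \cite{BRR26}).
\begin{enumerate}
\item The route of \cite{ABLR21} continues with the double ramification (DR) hierarchy of the F-CohFT \cite{Bur15,BR21}. It depends on the polynomiality of the DR cycle and on the formula of \cite{BSSZ15} for its intersection with a psi class.
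\item The other route continues with the Dubrovin--Zhang hierarchy of the F-CohFT \cite{BS22}. Here the difficulty is to show that the equations are polynomial in the derivatives. This follows from tautological relations proved in \cite{BLS24,BSS24}; see \cite{BLS26} for a common framework.
\end{enumerate}
A proposal for an approach based only on genus $0$ data is made in \cite{LW26}.\\

Here we prove the theorem by elementary algebra. The proof has three ingredients:
\begin{enumerate}
\item the commuting flows and conserved densities of the KdV hierarchy, which are the only outside input;
\item a formal diagonalization $G(z)$ of the deformed flat connection;
\item a one-form $\eta$ on the jet space of $N$ uncoupled KdV hierarchies, obtained by applying $G(z)$ to the generating series of their times and conservation laws.
\end{enumerate}
The form $\eta$ is closed with respect to the deformed connection. We define the new flows, including the new $x$-derivative, by prescribing the nonpositive powers of $z$ in $\eta$. The coefficient of $z$ then gives the fluxes. Polynomiality needs no separate argument, because the new jet variables are related to the KdV ones by a triangular substitution.\\

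Several of the ideas have earlier sources. Building a semisimple theory from copies of KdV and a formal solution of the deformed connection is Givental's idea \cite{Giv01}, as is the linear action of loop groups on spaces of Laurent series \cite{Giv04}. Its metric-free versions appear in \cite{SZ11,ABLR23}, and our $G(z)$ plays the role of the $R$-matrix of \cite{ABLR23}. In \cite{BPS12}, polynomiality is carried from KdV along the Givental action, in the Hamiltonian setting. New hierarchies are produced by changing the KdV times in \cite{YZ23}, and reciprocal transformations of dispersive hierarchies are studied in \cite{LZ11,LWZ23}. The invariant that separates our deformations is the one used in \cite{ABLR21}, which goes back to \cite{AL18}. Our normal form is modeled on the scalar one of \cite{ALM15}. What seems to be new is the direct passage from $G(z)$ and the KdV conservation laws to the deformed hierarchy.\\

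We recover the existence, nonequivalence, string, dilaton, and homogeneity statements for the deformations of \cite[Sections~2.3--2.5]{ABLR21}, under the same hypotheses. We do not claim that our hierarchies coincide with the descendant DR hierarchies constructed there, and we do not reprove the results of that paper on general F-CohFTs.\\

Section~\ref{section:setting} contains the definitions, the construction of $G(z)$, and the statement of the theorem. The deformations are constructed in Section~\ref{section:construction}, where we also prove nonequivalence, the string property, and homogeneity. Section~\ref{section:dilaton} is needed only for the dilaton property, which we obtain by a Miura transformation.\\

\section{Principal hierarchy of a flat F-manifold and its deformations}\label{section:setting}

This section fixes the setting and ends with the main theorem. Repeated Greek indices are summed from $1$ to $N$, and repeated Latin indices are not.

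\subsection{Flat F-manifolds}

Let $M\subset\mbC^N$ be a simply connected domain with coordinates $t=(t^1,\ldots,t^N)$, and let $\cO(M)$ be its algebra of analytic functions. We write vector fields as columns in the basis $e_\alpha=\d/\d t^\alpha$, and we differentiate columns and matrices entrywise.

\begin{definition}
A \emph{flat F-manifold} structure on $M$ is an analytic commutative associative product $\circ$ on $TM$, with a constant unit $e=A^\alpha e_\alpha$, such that the connection $d-zC$ is flat for all $z$. Here $C$ is the matrix of one-forms defined by $C(Y)Y'=Y\circ Y'$. The structure is \emph{homogeneous} if we are given a vector field $E=(1-Q)t+\br$, with $Q$ and $\br$ constant, such that $Qe=0$ and $\Lie_E(\circ)=\circ$.
\end{definition}

An index $\un$ stands for contraction with $A^\alpha$. We assume throughout that the product is semisimple at every point. Since $M$ is simply connected, the primitive idempotents form a global frame $\pi_1,\ldots,\pi_N$, with $\sum_i\pi_i=e$. Let $\Pi$ be the matrix with columns $\pi_i$, let $\lambda^i$ be the dual coframe, and put $\Lambda:=\diag(\lambda^1,\ldots,\lambda^N)$. Then $C\Pi=\Pi\Lambda$.

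In the homogeneous case we put
$$
\cE:=E+Q-z\d_z,
$$
where $Q$ acts by left multiplication. Applying $\Lie_E$ to $\pi_i\circ\pi_i=\pi_i$ gives $[E,\pi_i]=-\pi_i$. Equivalently, $\cE\Pi=0$, and also $\Lie_E\Lambda=\Lambda$.

\begin{definition}
A \emph{calibration} is a matrix series $X(z)=\sum_{d\ge-1}X_dz^{d+1}$ with $dX=zCX$ and $X_{-1}$ invertible. We denote the columns of $X$ and $X_d$ by $X_\beta$ and $X_{\beta,d}$. The \emph{principal hierarchy} is the system
$$
\frac{\d u}{\d t^\beta_d}=\d_xX_{\beta,d}(u),\qquad 1\le\beta\le N,\quad d\ge0.
$$
\end{definition}

The matrix $X_{-1}$ is constant. Replacing $X$ by $XX_{-1}^{-1}$ only recombines the flows linearly, so we assume $X_{-1}=1$. Then $X_{\un,0}-t$ is constant, and the calibration is of \emph{standard type} if this constant is zero. A calibration of a homogeneous flat F-manifold is \emph{homogeneous} if
$$
\cE X=X\big(Q+\tR(z)\big)
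$$
for some series $\tR(z)=\sum_{i\ge1}\tR_iz^i$ of constant matrices. Such calibrations always exist \cite[Proposition~4.4]{BB19}.

\subsection{Formal diagonalization and framings}

The next lemma is classical in substance (compare \cite{Dub96,Giv01,ABLR23}). We include the proof.

\begin{lemma}\label{lemma:G}
There exist $v^i\in\cO(M)$ with $dv^i=\lambda^i$, an invertible matrix $H=\diag(H_1,\ldots,H_N)$ with $d\log H_i=(\Pi^{-1}d\Pi)_{ii}$, and a series $G=\Pi H^{-1}+O(z^{-1})$ with entries in $\cO(M)[[z^{-1}]]$, such that the columns $G_i$ of $G$ satisfy
\begin{equation}\label{eq:G}
(d-zC)G_i=-z\,G_i\,dv^i.
\end{equation}
In the homogeneous case, $E(v^i)-v^i$ and $\delta_i:=E(H_i)/H_i$ are constants, and $G$ can be chosen so that $\cE G_i=-\delta_iG_i$.
\end{lemma}

\begin{proof}
For an invertible $G$, the form $B:=G^{-1}(dG-zCG)$ satisfies $dB+B\wedge B=0$. Start with $G=\Pi$, for which $B=-z\Lambda+\Pi^{-1}d\Pi$.

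Suppose that $B=-z\Lambda+\sum_{k\ge0}B_kz^{-k}$, with $B_k$ diagonal for $k<m$. For $i\ne j$, the coefficient of $z^{1-m}$ in the $(i,j)$ entry of the flatness equation gives $(\lambda^i-\lambda^j)\wedge(B_m)_{ij}=0$. Hence the off-diagonal part of $B_m$ equals $[\Lambda,S]$ for a unique off-diagonal matrix $S$ of functions. Replacing $G$ by $G(1+z^{-m-1}S)$ changes $B$ by $-z^{-m}[\Lambda,S]+O(z^{-m-1})$, which makes $B_m$ diagonal.

In the limit $B$ is diagonal, so it is closed, and therefore exact. Write $\lambda^i=dv^i$, $B_0=d\log H$, and $B_k=db_k$ for $k\ge1$, with $b_k$ diagonal. Multiplying $G$ on the right by $H^{-1}\exp(-\sum_kb_kz^{-k})$ gives $B=-z\Lambda$, which is \eqref{eq:G}.

In the homogeneous case, the equations $\cE G=0$ and $(\Lie_E-z\d_z)B=0$ hold for $G=\Pi$. They survive each step, because $\Lie_EB_m=-mB_m$ and $\Lie_E\Lambda=\Lambda$ give $E(S)=-(m+1)S$. For the closed diagonal forms in the limit, Cartan's formula gives $d(i_E\lambda^i)=\lambda^i$ and $d(i_EB_k)=-kB_k$. Thus $E(v^i)-v^i$ and $i_EB_0=\diag(\delta_1,\ldots,\delta_N)$ are constant. We may take $b_k=-\frac1k\,i_EB_k$, and then $E(b_k)=-kb_k$. This gives $\cE G_i=-\delta_iG_i$.
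\end{proof}

The functions $v^i$ are canonical coordinates near each point. Each $H_i$ is unique up to a constant factor, and these are the functions denoted by $H_i$ in \cite{ABLR21}.

\begin{definition}
A \emph{framing} is a vector field $\cX=\sum_i\kappa_iH_i^{-2}\pi_i$ with $\kappa_i\in\mbC$.
\end{definition}

In the homogeneous case, the numbers $-2\delta_i$ are called the \emph{conformal dimensions}. Since $[E,\pi_i]=-\pi_i$, we have
\begin{equation}\label{eq:gamma}
[E,\cX]=(\gamma-1)\cX\quad\Longleftrightarrow\quad\gamma=-2\delta_i\ \text{ for every $i$ with $\kappa_i\ne0$}.
\end{equation}

\subsection{Dispersive deformations}

Let $\hcA:=\cO(M)[u^\alpha_k:k\ge1][[\eps]]$, where the coordinates on $M$ are now called $u^\alpha=u^\alpha_0$. We set $\d_xu^\alpha_k=u^\alpha_{k+1}$, $\deg u^\alpha_k=k$, and $\deg\eps=-1$. The variables $u^\alpha_k$ with $k\ge1$ are the \emph{jet variables}. We denote by $J_n$ the ideal of series in which every monomial has at least $n$ jet factors. All derivations below are $\eps$-adically continuous, act on $\cO(M)$ by the chain rule, and annihilate $\eps$ unless stated otherwise.

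\begin{definition}
A \emph{dispersive deformation} of the principal hierarchy is a system
$$
\frac{\d u}{\d t^\beta_d}=\d_xP_{\beta,d},\qquad 1\le\beta\le N,\quad d\ge0,
$$
with the following properties. The columns $P_{\beta,d}\in\hcA^N$ have degree $0$, are even in $\eps$, and satisfy $P_{\beta,d}|_{\eps=0}=X_{\beta,d}(u)$. The derivations $\xi_{\beta,d}\colon u_k\mapsto\d_x^{k+1}P_{\beta,d}$ commute pairwise.

Two deformations are \emph{equivalent} if they are related by a Miura transformation $\tu=u+O(\eps)$ of degree $0$.
\end{definition}

We put $P_{\beta,-1}:=e_\beta$. Let $P_d$ be the matrix with columns $P_{\beta,d}$, and let $P(z):=\sum_{d\ge-1}P_dz^{d+1}$. We will use two derivations that act on $\eps$:
$$
D:=\sum_{k\ge0}u^\alpha_k\frac{\d}{\d u^\alpha_k}+\eps\frac{\d}{\d\eps},\qquad
\hE_\gamma:=\br^\alpha\frac{\d}{\d u^\alpha}+\sum_{k\ge0}\big((1-Q)u_k\big)^\alpha\frac{\d}{\d u^\alpha_k}+\frac{1-\gamma}{2}\,\eps\frac{\d}{\d\eps}.
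$$

\begin{theorem}[\cite{ABLR21}]\label{theorem:main}
Let $M$ be a simply connected calibrated flat F-manifold, semisimple at every point. For every framing $\cX$ there is a dispersive deformation of the principal hierarchy with $\xi_{\un,0}=\d_x$ and with the following properties.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{eq:framing}
\xi_{\un,1}u-X^\mu_{\un,0}(u)\,\xi_{\mu,0}u\equiv\frac{\eps^2}{12}\,\cX(u)\circ u_3\pmod{J_2+(\eps^3)}.
\end{equation}
Deformations with different framings are not equivalent.
\item[(ii)] The string property $\dfrac{\d P_{\beta,d}}{\d u^\un}=P_{\beta,d-1}$ holds for all $d\ge0$.
\item[(iii)] If $M$ and the calibration are homogeneous and $[E,\cX]=(\gamma-1)\cX$, then
$$
\hE_\gamma P(z)=z\d_zP(z)+[P(z),Q]+P(z)\tR(z).
$$
\item[(iv)] If the calibration is of standard type, then the dilaton property $\dfrac{\d P_{\un,1}}{\d u^\beta}=DP_{\beta,0}$ holds.
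\end{itemize}
\end{theorem}

\section{Dispersive deformations from the KdV hierarchy}\label{section:construction}

In this section we construct the deformation and prove parts (i)--(iii) of Theorem~\ref{theorem:main}.

\subsection{The KdV hierarchy}

Let $\cK:=\mbC[v_0,v_1,\ldots][\eps^2]$, with $v:=v_0$, $\d_v:=\d/\d v_0$, and $\d v_k=v_{k+1}$. Besides the degree, $\cK$ is graded by the \emph{weight}, for which each $v_k$ and $\eps^2$ have weight $1$. We use the following classical facts \cite{GD75,Dic03}. There are polynomials $h_a\in\cK$, $a\ge0$, of degree $0$ and weight $a+1$, such that:
\begin{itemize}
\item $h_0=v$, $h_1=\frac{v^2}{2}+\frac{\eps^2}{12}v_2$, and $\d_vh_a=h_{a-1}$ for $a\ge1$;
\item the derivations $T_b\colon v_k\mapsto\d^{k+1}h_b$ commute pairwise, and $T_bh_a\in\d\cK$ for all $a,b$.
\end{itemize}
Up to normalization, $h_a$ is the residue of $\big(\frac{\eps^2}{2}\d^2+v\big)^{a+1/2}$.

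Let $\Omega_{ab}$ be the polynomial of degree $0$ and weight $a+b+1$ with $\d\Omega_{ab}=T_bh_a$. Define
$$
\omega_b:=z^{-b}+\sum_{a\ge0}(-z)^{a+1}\Omega_{ab}.
$$
We now set $v=0$ in the coefficients of the flows and in these series. That is, we define derivations $\tau_b$ of $\cK$, polynomials $s_b$, and series $\phi_b$ by
$$
\tau_bv_k:=(T_bv_k)|_{v=0}\quad(k\ge0),\qquad s_b:=\tau_bv,\qquad\phi_b:=\omega_b|_{v=0}.
$$
All of $T_b$, $\Omega_{ab}$, $\omega_b$, $\tau_b$, $\phi_b$ are taken to be zero when an index equals $-1$.

\begin{lemma}\label{lemma:KdV}
\leavevmode
\begin{itemize}
\item[(a)] For all $b,c\ge0$,
$$
[\tau_b,\tau_c]=s_c\tau_{b-1}-s_b\tau_{c-1},\qquad
(\tau_b-zs_b)\phi_c-(\tau_c-zs_c)\phi_b=s_c\phi_{b-1}-s_b\phi_{c-1}.
$$
\item[(b)] The coefficient of $\eps^{2g}$ in $\tau_bv_k$ vanishes for $b>k+3g$. The coefficient of $\eps^{2g}$ in $\Omega_{ab}|_{v=0}$ vanishes for $a+b\ge3g$.
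\item[(c)] We have $\tau_0=\d$ and $\tau_bv_b\equiv v_1^{b+1}\pmod\eps$. For $b\ge1$, the polynomial $\tau_bv_k|_{\eps=0}$ involves only $v_1,\ldots,v_k$. The linear part of $\tau_bv_k$ is a multiple of $\eps^{2b}v_{k+2b+1}$, with coefficient $\frac1{12}$ for $b=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\Ker\d=\mbC[\eps^2]$, the operator $\d$ is injective in degree $1$, and its kernel in degree $0$ consists of the numbers. Commutativity of the flows therefore gives $T_b\Omega_{ac}=T_c\Omega_{ab}$.

Next, $[\d_v,T_b]=T_{b-1}$, so $\d$ annihilates $\d_v\Omega_{ab}-\Omega_{a-1,b}-\Omega_{a,b-1}$. This expression is thus a number of weight $a+b$. It vanishes unless $a=b=0$, in which case it equals $1$ because $\Omega_{00}=v$. In terms of $\omega_b$, we have shown that
$$
T_b\omega_c=T_c\omega_b,\qquad\d_v\omega_c=\omega_{c-1}-z\omega_c.
$$
For any $f$, the chain rule gives $(T_bf)|_{v=0}=\tau_b(f|_{v=0})+s_b\,(\d_vf)|_{v=0}$. Taking $f=T_cv_k$ and $f=\omega_c$, we see that
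$$
\tau_b\tau_cv_k+s_b\tau_{c-1}v_k\qquad\text{and}\qquad\tau_b\phi_c+s_b(\phi_{c-1}-z\phi_c)
$$
are symmetric in $b$ and $c$. This is (a).

(b) A monomial $\eps^{2g}v_{k_1}\cdots v_{k_n}$ of degree $m$, with all $k_j\ge1$, has $n\le m+2g$. Its weight is therefore at most $m+3g$. Now $\tau_bv_k$ has degree $k+1$ and weight $b+1$, while $\Omega_{ab}$ has degree $0$ and weight $a+b+1$.

(c) This follows from $h_b\equiv v^{b+1}/(b+1)!\pmod\eps$, the two gradings, and the formulas for $h_0$ and $h_1$.
\end{proof}

\subsection{A closed one-form}

Fix a series $G$ as in Lemma~\ref{lemma:G} and a framing with constants $\kappa_i$. Let
$$
\cB:=\cO(M)[v^i_k:1\le i\le N,\ k\ge1][[\eps]],\qquad v^i_0:=v^i\in\cO(M).
$$
The degree and the ideals $J_n$ are defined as for $\hcA$. A derivation of $\cB$ is specified by its values on the $v^i_k$, $k\ge0$.

The substitution $v_k\mapsto v^i_k$, $\eps^2\mapsto\kappa_i\eps^2$ turns $s_b$ and $\phi_b$ into $s_{i,b}$ and $\phi_{i,b}$. It turns $\tau_b$ into a derivation $\tau_{i,b}$ of $\cB$, which by definition annihilates all $v^j_k$ with $j\ne i$. Let $\cT$ be the set of all sums
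$$
\xi=\sum_{i=1}^N\sum_{b\ge0}c^{i,b}\tau_{i,b},\qquad c^{i,b}\in\cB.
$$
By Lemma~\ref{lemma:KdV}(b), each such sum is a derivation of $\cB$. Moreover, $\xi$ determines its coefficients. Indeed, modulo $\eps$ we have $\xi v^i_k\equiv c^{i,k}(v^i_1)^{k+1}+\sum_{b<k}c^{i,b}\tau_{i,b}v^i_k$. So $\xi=0$ forces all $c^{i,b}$ to be divisible by $\eps$, and we can divide and repeat. We may therefore define
$$
\eta(\xi):=\sum_{i,b}c^{i,b}\phi_{i,b}\,G_i.
$$
By Lemma~\ref{lemma:KdV}(b), the sum $\sum_bc^{i,b}(\phi_{i,b}-z^{-b})$ is divisible by $\eps^2$, and modulo any power of $\eps$ it is a finite sum of polynomials in $z$. Hence $\eta(\xi)$ is a well-defined column of series, with finitely many positive powers of $z$ at each order in $\eps$ and none at order $\eps^0$.

For $\xi\in\cT$, put $\nabla_\xi:=\xi-z\,\xi(t^\alpha)C(e_\alpha)$. The equation $dX=zCX$ and equation \eqref{eq:G} give
$$
\nabla_\xi X=0,\qquad\nabla_\xi G_i=-z\,\xi(v^i)\,G_i.
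$$

\begin{lemma}\label{lemma:closed}
The set $\cT$ is closed under commutators, and for all $\xi,\xi'\in\cT$ we have
\begin{equation}\label{eq:closed}
\eta([\xi,\xi'])=\nabla_\xi\eta(\xi')-\nabla_{\xi'}\eta(\xi).
\end{equation}
\end{lemma}

\begin{proof}
First let $\xi=\tau_{i,b}$ and $\xi'=\tau_{j,c}$. If $i\ne j$, all three terms of \eqref{eq:closed} vanish. If $i=j$, then $\nabla_\xi\eta(\xi')=\big((\tau_{i,b}-zs_{i,b})\phi_{i,c}\big)G_i$, and \eqref{eq:closed} is Lemma~\ref{lemma:KdV}(a).

In general, write $\xi=\sum_pc^p\tau_p$ and $\xi'=\sum_qc'^q\tau_q$, where $p$ and $q$ run over the pairs $(i,b)$. Then
$$
[\xi,\xi']=\sum_q\xi(c'^q)\tau_q-\sum_p\xi'(c^p)\tau_p+\sum_{p,q}c^pc'^q[\tau_p,\tau_q].
$$
The last sum lies in $\cT$ by Lemma~\ref{lemma:KdV}(a), because $s_{i,b}\to0$ $\eps$-adically as $b\to\infty$. By the Leibniz rule, the right-hand side of \eqref{eq:closed} has the same expansion, with $\eta(\tau_p)$ in place of $\tau_p$ and $\nabla_{\tau_p}\eta(\tau_q)-\nabla_{\tau_q}\eta(\tau_p)$ in place of $[\tau_p,\tau_q]$. By Lemma~\ref{lemma:KdV}(b), only finitely many terms contribute to each coefficient in $\eps$ and $z$. So the general case follows from the first one.
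\end{proof}

\subsection{Commuting flows}

We write $(\cdot)_{\le0}$ for the part of a series that contains only nonpositive powers of $z$.

\begin{lemma}\label{lemma:splitting}
For every $Y=\sum_nY_nz^n\in\cO(M)^N((z))$ there are unique $\xi_Y\in\cT$ and $P_Y\in\cB^N$ such that
\begin{equation}\label{eq:splitting}
\eta(\xi_Y)=Y-zP_Y+O(z^2).
\end{equation}
The column $P_Y$ and the coefficients of $\xi_Y$ have degree $0$ and are even in $\eps$, and $P_Y\equiv Y_1\pmod\eps$.
\end{lemma}

\begin{proof}
Let $c\in\cB^N[[z^{-1}]]$ be the column with entries $\sum_bc^{i,b}z^{-b}$. The condition $\eta(\xi)_{\le0}=Y_{\le0}$ reads
\begin{equation}\label{eq:iteration}
c=G^{-1}\Big(Y-\sum_{i,b}c^{i,b}(\phi_{i,b}-z^{-b})G_i\Big)_{\le0}.
\end{equation}
The sum is linear in $c$ and divisible by $\eps^2$, so this equation has a unique solution, found by iteration. All the data are even and of degree $0$, and hence so is the solution. The coefficient of $z$ in \eqref{eq:splitting} now defines $P_Y$. Modulo $\eps$, the series $\eta(\xi_Y)$ has no positive powers of $z$, so $P_Y\equiv Y_1$.
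\end{proof}

Both $\xi_Y$ and $P_Y$ are $\mbC$-linear in $Y$. If $Y=O(z)$, then $\xi_Y=0$ and $P_Y=Y_1$. The next proposition is the heart of the proof.

\begin{proposition}\label{proposition:commute}
If $dY=zCY$ and $dY'=zCY'$, then
$$
[\xi_Y,\xi_{Y'}]=0,\qquad\xi_YP_{Y'}=\xi_{Y'}P_Y.
$$
\end{proposition}

\begin{proof}
Every $\nabla_\xi$ annihilates $Y$ and $Y'$. Substituting \eqref{eq:splitting} into \eqref{eq:closed} therefore gives
$$
\eta([\xi_Y,\xi_{Y'}])=-z\,(\xi_YP_{Y'}-\xi_{Y'}P_Y)+O(z^2).
$$
There are no nonpositive powers of $z$ on the right. By the uniqueness in Lemma~\ref{lemma:splitting}, applied to the zero series, the bracket vanishes. Then the coefficient of $z$ vanishes too.
\end{proof}

Define
$$
\xi_{\beta,d}:=\xi_{z^{-d}X_\beta},\qquad P_{\beta,d}:=P_{z^{-d}X_\beta},\qquad\d_x:=\xi_{e+zt},\qquad w:=P_{e+zt}.
$$
Since $X_\un=e+z(t+\mathrm{const})+O(z^2)$, we have $\d_x=\xi_{\un,0}$, and $w$ differs from $P_{\un,0}$ by a constant. By Proposition~\ref{proposition:commute}, the $\xi_{\beta,d}$ commute with each other and with $\d_x$, and
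\begin{equation}\label{eq:hierarchy}
\xi_{\beta,d}\,w=\d_xP_{\beta,d},\qquad w\equiv t,\qquad P_{\beta,d}\equiv X_{\beta,d}\pmod\eps.
\end{equation}
It remains to see that the $x$-derivatives of $w$ can serve as jet variables.

\begin{lemma}\label{lemma:iso}
The homomorphism $\hcA\to\cB$ given by $f(u)\mapsto f(w)$, $u_k\mapsto\d_x^kw$, and $\eps\mapsto\eps$ is an isomorphism. Here $f(w)$ denotes the Taylor expansion at $t$. The isomorphism preserves $\d_x$, the degree, the parity in $\eps$, and the ideals $J_1$ and $J_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:iteration}, the coefficients of $\d_x$ are given modulo $\eps$ by $c\equiv G^{-1}e$. In particular, $c^{i,0}\equiv H_i$. Induction on $k\ge1$, using Lemma~\ref{lemma:KdV}(c), gives
\begin{equation}\label{eq:triangular}
\d_x^kw\equiv\sum_iH_i^k\,v^i_k\,\pi_i+\big(\text{a polynomial in the $v^j_l$ with $1\le l<k$}\big)\pmod\eps.
\end{equation}
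Modulo $\eps$, our homomorphism is thus a triangular substitution over $\cO(M)$ with invertible diagonal blocks. It is therefore bijective modulo $\eps$, and so bijective by $\eps$-adic completeness. The other claims hold because $w$ has degree $0$, $\d_x$ has degree $1$, both are even in $\eps$, and $w-t$ and all $\d_x^kw$ with $k\ge1$ lie in $J_1$.
\end{proof}

From now on we identify $\hcA$ with $\cB$, so that $u=w$. Then \eqref{eq:hierarchy} says that the $P_{\beta,d}$ form a dispersive deformation of the principal hierarchy. This proves the existence statement of Theorem~\ref{theorem:main}.

\subsection{Nonequivalence of the deformations}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(i)]
Let $W:=\xi_{\un,1}-X^\mu_{\un,0}(t)\,\xi_{\mu,0}\in\cT$. Then $\eta(W)_{\le0}=z^{-1}e$, so modulo $\eps$ the coefficients of $W$ are given by $z^{-1}G^{-1}e$. They have degree $0$, and hence $c^{i,0}\in J_1$ and $c^{i,1}-H_i\in J_1$. By Lemma~\ref{lemma:KdV}(c),
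$$
Wv^i_k\equiv\frac{\eps^2}{12}\,\kappa_iH_i\,v^i_{k+3}\pmod{J_2+(\eps^3)},\qquad k\ge0.
$$
In particular, $W$ takes values in $J_2+(\eps^2)$. Since $u-t$ is divisible by $\eps$, it follows from \eqref{eq:triangular} that, modulo $J_2+(\eps^3)$,
$$
Wu\equiv Wt\equiv\frac{\eps^2}{12}\sum_i\kappa_iH_i\,v^i_3\,\pi_i\equiv\frac{\eps^2}{12}\,\cX(u)\circ u_3.
$$
Replacing $X^\mu_{\un,0}(t)$ by $X^\mu_{\un,0}(u)$ in $W$ changes the values of $W$ only by elements of $J_2$, because $u-t\in J_1$ and $\xi_{\mu,0}$ takes values in $J_1$. This proves \eqref{eq:framing}.

Now let $\tu=u+O(\eps)$ be a Miura transformation of degree $0$. It preserves $J_1$ and $J_2$, and $\tu-t$ lies in $J_1$ and is divisible by $\eps$. So the same argument proves \eqref{eq:framing} with $\tu$ in place of $u$, and with the same $\cX$. Since \eqref{eq:framing} determines $\cX$, equivalent deformations have equal framings.
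\end{proof}

\subsection{String property and homogeneous deformations}

Both properties come from symmetries of $\eta$. Let $\he$ be the derivation of $\cB$ that acts as $e$ on $\cO(M)$ and annihilates the $v^i_k$ with $k\ge1$. Under the hypotheses of Theorem~\ref{theorem:main}(iii), choose $G$ with $\cE G_i=-\delta_iG_i$. Let $\hE$ be the derivation that acts as $E$ on $\cO(M)$ and satisfies
$$
\hE v^i_k=(1-k\delta_i)v^i_k\quad(k\ge1),\qquad\hE\eps=\tfrac{1-\gamma}{2}\eps.
$$

\begin{lemma}\label{lemma:symmetry}
For every $Y\in\cO(M)^N((z))$ we have
\begin{align}
&[\he,\xi_Y]=\xi_{e(Y)},&&\he P_Y=P_{e(Y)},\label{eq:e}\\
&[\hE,\xi_Y]=\xi_{\cE Y},&&(\hE+Q-1)P_Y=P_{\cE Y}.\label{eq:E}
\end{align}
\end{lemma}

\begin{proof}
Let $(Z,\cZ)$ be either $(\he,\he)$ or $(\hE,\hE+Q-z\d_z)$. We claim that there are numbers $m_{i,b}$ with
$$
[Z,\tau_{i,b}]=m_{i,b}\,\tau_{i,b},\qquad\cZ\,\eta(\tau_{i,b})=m_{i,b}\,\eta(\tau_{i,b}).
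$$

For $\he$ we can take $m_{i,b}=0$. Indeed, $\he v^j=1$, the elements $\tau_{i,b}v^i_k$ and $\phi_{i,b}$ have constant coefficients, and $e(G)=0$ by \eqref{eq:G}.

For $\hE$, consider a polynomial in $v_1,v_2,\ldots,\eps^2$ of weight $\ell$ and degree $m$. By \eqref{eq:gamma}, its $i$-th copy in $\cB$ is an eigenvector of $\hE$ with eigenvalue $\ell-m\delta_i$. Together with $\hE v^j=v^j+\mathrm{const}$, this gives
$$
[\hE,\tau_{i,b}]=(b-\delta_i)\tau_{i,b},\qquad(\hE-z\d_z)\phi_{i,b}=b\,\phi_{i,b}.
$$
Since $\cE G_i=-\delta_iG_i$, the claim holds with $m_{i,b}=b-\delta_i$.

By the Leibniz rule, $[Z,\xi]\in\cT$ and $\cZ\eta(\xi)=\eta([Z,\xi])$ for all $\xi\in\cT$. The operator $\cZ$ preserves each power of $z$. The lemma follows by applying $\cZ$ to \eqref{eq:splitting} and using uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(ii) and (iii)]
First take $Y=e+zt$, for which $e(Y)=ze$ and $\cE Y=z\br$. Lemma~\ref{lemma:symmetry} shows that $\he$ and $\hE$ commute with $\d_x$, that $\he u=e$, and that $\hE u=(1-Q)u+\br$. Hence $\he=\d/\d u^\un$ and $\hE=\hE_\gamma$.

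Now apply the lemma to the columns of $z^{-d}X$. Since $e(X)=zX$, we get $\he P_d=P_{d-1}$, which is (ii). Since $\cE(z^{-d}X)=z^{-d}X(d+Q+\tR(z))$, we get
$$
(\hE_\gamma+Q-1)P_d=P_d(d+Q)+\sum_{i=1}^{d+1}P_{d-i}\tR_i,\qquad d\ge-1.
$$
Multiplying by $z^{d+1}$ and summing over $d$ gives (iii).
\end{proof}

\section{A normal form and the dilaton property}\label{section:dilaton}

In this section the calibration is of standard type, so that $P_{\un,0}=u$. We find a Miura transformation that keeps the properties already proved and adds property (iv).

\subsection{Admissible transformations}

Let $\sigma\in\hcA^N$ be even in $\eps$ and of degree $-1$. Keep all the derivations $\xi_Y$, and replace each $P_Y$ by $P_Y+\xi_Y\sigma$. In particular, $u$ is replaced by $u+\d_x\sigma$. Proposition~\ref{proposition:commute} remains true, so the result is an equivalent deformation. It satisfies \eqref{eq:framing}, as shown in the proof of (i).

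We call $\sigma$ \emph{admissible} if $\he\sigma=0$ and, in the situation of (iii), also $(\hE+Q-1)\sigma=0$. For such $\sigma$, the relations \eqref{eq:e} and \eqref{eq:E} remain true, and hence so do (ii) and (iii).

We abbreviate $P_\beta:=P_{\beta,0}$ and $P_*:=P_{\un,1}$, and likewise $\xi_\beta$ and $\xi_*$. The indices $a,b$ now run over $1,\ldots,N,*$. We write $P_a^{(g)}$ for the coefficient of $\eps^{2g}$ in $P_a$, and $\xi_a^{(g)}$ for the derivation $u_k\mapsto\d_x^{k+1}P_a^{(g)}$. Put
$$
K:=\frac{\d}{\d u^\un_1},\qquad D':=\sum_{k\ge1}(k+1)u^\alpha_k\frac{\d}{\d u^\alpha_k},\qquad W_0:=\xi_*^{(0)}-u^\mu\xi_\mu^{(0)}.
$$

Since $[K,\d_x]=\he$, we have $K\d_x^{k+1}=\d_x^{k+1}K+(k+1)\d_x^k\he$. The string property gives $\he P_\beta=e_\beta$ and $\he P_*=u$. It follows that
\begin{equation}\label{eq:K}
\begin{gathered}
[K,\xi^{(0)}_\beta]=\frac{\d}{\d u^\beta},\qquad[K,\xi^{(0)}_*]=u^\mu\frac{\d}{\d u^\mu}+D',\\
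[K,\xi_a^{(g)}]=0\quad\text{if $g\ge1$ and $KP_a^{(g)}=0$.}
\end{gathered}
\end{equation}
Thus $[K,W_0]=D'$. We also have $[K,D']=2K$, and so
\begin{equation}\label{eq:sl2}
K^{n+1}W_0=W_0K^{n+1}+(n+1)(D'+n)K^n,\qquad n\ge0.
\end{equation}

Let $\cA_m$ be the space of $\eps$-free elements of degree $m$. The operator $D'$ is diagonalizable on $\cA_m$. Its eigenvalues are positive integers if $m\ge1$, and it vanishes on $\cA_0$.

\begin{lemma}\label{lemma:bijective}
The operator $KW_0$ is bijective on $\cA_m$ for every $m\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:sl2}, the operator $KW_0$ preserves the finite filtration of $\cA_m$ by the kernels of the powers of $K$. The map $K^n$ identifies $\Ker K^{n+1}/\Ker K^n$ with a $D'$-invariant subspace of $\cA_{m-n}$. On this subspace $KW_0$ acts as $(n+1)(D'+n)$, which is invertible.
\end{proof}

\subsection{The normal form}

\begin{proposition}\label{proposition:normal}
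After an admissible transformation, we have $KP_a=0$ for all $a$.
\end{proposition}

\begin{proof}
Let $g\ge1$, and suppose that $KP_a^{(h)}=0$ for all $a$ and all $h<g$. This is automatic for $g=1$. Write $p_a:=P_a^{(g)}$ and $f:=p_*-u^\mu p_\mu$. We have $p_\un=0$, and the string property gives $\he p_a=0$ and $\he f=0$. Define operators on columns by
$$
\cL_\beta:=\xi_\beta^{(0)}-e_\beta\circ\d_x,\qquad\cL_*:=\xi^{(0)}_*-u\circ\d_x,
$$
where $u$ is regarded as a column. Note that $\cL_*-u^\mu\cL_\mu=W_0$.

\medskip
\emph{Step 1: we arrange that $Kf=0$.} Let $\sigma\in\cA_{2g-1}^N$. The transformation given by $\eps^{2g}\sigma$ leaves the lower orders unchanged and adds $\cL_a\sigma$ to $p_a$. It therefore adds $W_0\sigma$ to $f$. By Lemma~\ref{lemma:bijective}, there is a unique $\sigma$ with $KW_0\sigma=-Kf$.

We check that $\eps^{2g}\sigma$ is admissible. The derivation $\he$ commutes with $K$ and $W_0$ and annihilates $f$, so $\he\sigma=0$. In the homogeneous case, $\cE(e+zt)=z\br$ gives $\tR_1e=\br$. Hence, modulo $O(z)$,
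$$
\cE(z^{-1}X_\un)\equiv z^{-1}X_\un+\br^\mu X_\mu,\qquad\cE X_\mu\equiv Q^\nu_\mu X_\nu.
$$
Combining this with \eqref{eq:E} and $\hE u=(1-Q)u+\br$, we obtain
$$
[\hE,W_0]=W_0,\qquad(\hE+Q-1)(\eps^{2g}f)=\eps^{2g}f.
$$
Also $[\hE,K]=-K$, since $Qe=0$. So $\hE+Q-1$ commutes with $KW_0$ and annihilates $\eps^{2g}Kf$. By Lemma~\ref{lemma:bijective}, it annihilates $\eps^{2g}\sigma$.

\medskip
\emph{Step 2: $Kf=0$ implies $Kp_a=0$.} The coefficient of $\eps^{2g}$ in $\xi_aP_b-\xi_bP_a=0$ is the sum of $\cL_ap_b-\cL_bp_a$ and of terms $\pm\xi^{(h)}P^{(g-h)}$ with $0<h<g$. By \eqref{eq:K}, the latter terms are annihilated by $K$. Hence $K(\cL_ap_\beta-\cL_\beta p_a)=0$ for all $a$ and $\beta$.

Take the equation for $a=*$, subtract $u^\mu$ times the equation for $a=\mu$, and substitute $p_*=f+u^\mu p_\mu$. The result is
\begin{equation}\label{eq:cocycle}
K\Big(W_0p_\beta+u_1^\mu\,e_\beta\circ p_\mu-(e_\beta\circ u_1)^\mu p_\mu\Big)=K\cL_\beta f=\frac{\d f}{\d u^\beta},
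\end{equation}
where the last equality uses $Kf=\he f=0$. The right-hand side is annihilated by $K$.

Suppose that $n\ge1$ and $K^{n+1}p_\beta=0$ for all $\beta$, as is the case for large $n$. Apply $K^n$ to \eqref{eq:cocycle}. Using \eqref{eq:sl2}, $Ku_1=e$, and $p_\un=0$, we get
$$
(n+1)(D'+n-1)K^np_\beta=0.
$$
The operator $D'+n-1$ is invertible on $\cA_{2g-n}$, because either $n\ge2$ or $2g-n\ge1$. So $K^np_\beta=0$. Descending induction on $n$ gives $Kp_\beta=0$, and then $Kp_*=Kf+u^\mu Kp_\mu=0$.

\medskip
The transformations obtained for $g=1,2,\ldots$ add up to an $\eps$-adically convergent admissible one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(iv)]
Pass to the normal form of Proposition~\ref{proposition:normal}, and apply $K$ to the identity $\xi_\beta P_*=\xi_*P_\beta$. By \eqref{eq:K},
$$
\frac{\d P_*}{\d u^\beta}=\Big(u^\mu\frac{\d}{\d u^\mu}+D'\Big)P_\beta.
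$$
On elements of degree $0$, the operator in parentheses coincides with $D$. This is the dilaton property, and the proof of Theorem~\ref{theorem:main} is complete.
\end{proof}

\begin{thebibliography}{ABLR21}

\bibitem[ABLR21]{ABLR21} A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi. {\it Flat F-manifolds, F-CohFTs, and integrable hierarchies}. Communications in Mathematical Physics~{\bf 388} (2021), 291--328.

\bibitem[ABLR23]{ABLR23} A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi. {\it Semisimple flat F-manifolds in higher genus}. Communications in Mathematical Physics~{\bf 397} (2023), 141--197.

\bibitem[AL18]{AL18} A. Arsie, P. Lorenzoni. {\it Flat F-manifolds, Miura invariants, and integrable systems of conservation laws}. Journal of Integrable Systems~{\bf 3} (2018), no.~1, xyy004.

\bibitem[ALM15]{ALM15} A. Arsie, P. Lorenzoni, A. Moro. {\it On integrable conservation laws}. Proceedings of the Royal Society A~{\bf 471} (2015), 20140124.

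\bibitem[BB19]{BB19} A. Basalaev, A. Buryak. {\it Open WDVV equations and Virasoro constraints}. Arnold Mathematical Journal~{\bf 5} (2019), 145--186.

\bibitem[BLS24]{BLS24} X. Blot, D. Lewa\'nski, S. Shadrin. {\it On the strong DR/DZ equivalence conjecture}. arXiv:2405.12334.

\bibitem[BLS26]{BLS26} X. Blot, D. Lewa\'nski, S. Shadrin. {\it Beyond descendants: integrable observables for cohomological field theories}. arXiv:2605.22236.

\bibitem[BSS24]{BSS24} X. Blot, A. Sauvaget, S. Shadrin. {\it The master relation for polynomiality and equivalences of integrable systems}. arXiv:2406.16632.

\bibitem[BRR26]{BRR26} G. Borot, S. Ragni, P. Rossi. {\it Reconstruction of F-cohomological field theories on moduli of compact type}. arXiv:2604.07270.

\bibitem[Bur15]{Bur15} A. Buryak. {\it Double ramification cycles and integrable hierarchies}. Communications in Mathematical Physics~{\bf 336} (2015), 1085--1107.

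\bibitem[BPS12]{BPS12} A. Buryak, H. Posthuma, S. Shadrin. {\it A polynomial bracket for the Dubrovin--Zhang hierarchies}. arXiv:1009.5351.

\bibitem[BR21]{BR21} A. Buryak, P. Rossi. {\it Extended $r$-spin theory in all genera and the discrete KdV hierarchy}. arXiv:1806.09825.

\bibitem[BS22]{BS22} A. Buryak, S. Shadrin. {\it Tautological relations and integrable systems}. arXiv:2210.07552.

\bibitem[BSSZ15]{BSSZ15} A. Buryak, S. Shadrin, L. Spitz, D. Zvonkine. {\it Integrals of $\psi$-classes over double ramification cycles}. American Journal of Mathematics~{\bf 137} (2015), 699--737.

\bibitem[Dic03]{Dic03} L. A. Dickey. {\it Soliton equations and Hamiltonian systems}. Second edition, World Scientific, 2003.

\bibitem[Dub96]{Dub96} B. Dubrovin. {\it Geometry of 2D topological field theories}. Lecture Notes in Mathematics~{\bf 1620}, 120--348, Springer, 1996.

\bibitem[GD75]{GD75} I. M. Gelfand, L. A. Dickey. {\it Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations}. Russian Mathematical Surveys~{\bf 30} (1975), no.~5, 77--113.

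\bibitem[Get04]{Get04} E. Getzler. {\it The jet-space of a Frobenius manifold and higher-genus Gromov--Witten invariants}. Frobenius manifolds, 45--89, Aspects of Mathematics E36, Vieweg, 2004.

\bibitem[Giv01]{Giv01} A. Givental. {\it Semisimple Frobenius structures at higher genus}. International Mathematics Research Notices~{\bf 2001}, no.~23, 1265--1286.

\bibitem[Giv04]{Giv04} A. Givental. {\it Symplectic geometry of Frobenius structures}. Frobenius manifolds, 91--112, Aspects of Mathematics E36, Vieweg, 2004.

\bibitem[LWZ23]{LWZ23} S.-Q. Liu, Z. Wang, Y. Zhang. {\it Variational bihamiltonian cohomologies and integrable hierarchies III: linear reciprocal transformations}. arXiv:2305.10851.

\bibitem[LZ11]{LZ11} S.-Q. Liu, Y. Zhang. {\it Jacobi structures of evolutionary partial differential equations}. Advances in Mathematics~{\bf 227} (2011), 73--130.

\bibitem[LPR09]{LPR09} P. Lorenzoni, M. Pedroni, A. Raimondo. {\it $F$-manifolds and integrable systems of hydrodynamic type}. Archivum Mathematicum~{\bf 47} (2011), 163--180.

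\bibitem[LW26]{LW26} P. Lorenzoni, Z. Wang. {\it Generalised (bi-)Hamiltonian structures of hydrodynamic type and (bi-)flat F-manifolds}. arXiv:2604.12819.

\bibitem[Man05]{Man05} Y. Manin. {\it F-manifolds with flat structure and Dubrovin's duality}. Advances in Mathematics~{\bf 198} (2005), 5--26.

\bibitem[SZ11]{SZ11} S. Shadrin, D. Zvonkine. {\it A group action on Losev--Manin cohomological field theories}. Annales de l'Institut Fourier~{\bf 61} (2011), 2719--2743.

\bibitem[YZ23]{YZ23} D. Yang, D. Zagier. {\it Mapping partition functions}. arXiv:2308.03568.

\end{thebibliography}

\end{document}
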